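\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defna}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}

\begin{document}

\title[Sparse bounds by interpolation]{Sparse bounds for discrete singular Radon transforms by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sparse bounds of Anderson, Hu and Roos for discrete singular Radon transforms. The main point is that a $(1,1)$ sparse bound can be interpolated with an $\ell^2$ bound. The only other inputs are Weyl's inequality in one variable and sparse domination of Calder\'on--Zygmund operators. The growth condition on the polynomial mapping turns out to be unnecessary.
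\end{abstract}
\maketitle

\section{Introduction}

Given a polynomial mapping $P=(P_1,\dots,P_n):\Z^d\to\Z^n$, define
\[ T_Pf(x)=\sum_{y\in\Z^d\setminus\{0\}} f(x+P(y))K(y),\quad (x\in\Z^n) \]
where the kernel $K$ obeys
\begin{equation}\label{eqn:K}
|y|^d|K(y)|+|y|^{d+1}|\nabla K(y)|\le 1\quad(|y|\ge1),\qquad
\sup_{\lambda\ge1}\Big|\int_{1\le|y|\le\lambda}K(y)\,dy\Big|\le1 .
\end{equation}

The $\ell^p$ theory of these operators is due to Stein and Wainger \cite{SW99} and, in the full range $1<p<\infty$, to Ionescu and Wainger \cite{IW06}. Sparse domination began with work of Lerner \cite{L13}. Culiuc, Kesler and Lacey \cite{CKL19} obtained a sparse bound for $P(y)=y^3$, $K(y)=1/y$, and Anderson, Hu and Roos \cite{AHR21} extended it to all \emph{admissible} $P$. Write $D_i=\deg P_i$. Admissibility means that $P$ has integer coefficients, $P(0)=0$, and
\begin{enumerate}
\item[(\L)] $|P(t)|\ge|t|^\beta$ for some $\beta>0$ and all large $t\in\R^d$;
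\item[(C)] for each $i$, some monomial of degree $D_i$ has coefficient $1$ in $P_i$ and $0$ in the other components.
\end{enumerate}
Our argument needs less.

\begin{defna}
Let $P_i^\circ$ be the homogeneous part of $P_i$ of degree $D_i$. The mapping $P$ is \emph{nondegenerate} if it has integer coefficients, every $D_i\ge1$, and $P_1^\circ,\dots,P_n^\circ$ are linearly independent.
\end{defna}

Admissible mappings are nondegenerate, because the $i$th monomial in (C) has coefficient $\lambda_i$ in $\sum_l\lambda_lP_l^\circ$.

We use the terminology of \cite{AHR21}. A \emph{$P$-cube} is a set $Q=\Z^n\cap(I_1\times\dots\times I_n)$, where the $I_i$ are intervals whose lengths have the form $t^{D_i}$ for a common $t>0$. Its cardinality is $|Q|$. A family $\mathcal S$ is \emph{$\sigma$-sparse} if its members $Q$ have pairwise disjoint subsets $E_Q$ with $|E_Q|\ge\sigma|Q|$. Put
\[ \Lambda^{\mathcal S}_{r,s}(f,g)=\sum_{Q\in\mathcal S}|Q|\langle f\rangle_{Q,r}\langle g\rangle_{Q,s},\qquad
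\langle f\rangle_{Q,r}=\Big(|Q|^{-1}\sum_{x\in Q}|f(x)|^r\Big)^{1/r}, \]
with the usual convention for $r=\infty$. The following contains the main theorem of \cite{AHR21}.

\begin{thma}\label{main}
Suppose that $P$ is nondegenerate, for instance admissible. There is $\gamma=\gamma(P)>0$ with the following property. If $\max(\frac1r,\frac1s)<\frac12+\gamma$ and $\sigma\in(0,1)$, then each pair of finitely supported $f,g:\Z^n\to\C$ admits a $\sigma$-sparse family $\mathcal S$ of $P$-cubes such that
\[ |\langle T_Pf,g\rangle|\le C(P,r,s,\sigma)\,\Lambda^{\mathcal S}_{r,s}(f,g). \]
\end{thma}

The proofs in \cite{CKL19} and \cite{AHR21} replace the multiplier on each major arc by a Gauss sum times an oscillatory integral, and then preserve the decay of the Gauss sum through a Hilbert space valued sparse bound. In \cite{AHR21} this calls for Hu's sparse theorem for real-variable Radon transforms \cite{H20}, together with a lower bound on the cubes selected in its proof. The minor arcs require separate $\ell^p$-improving estimates.

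None of these steps appears below. We simply cut the multiplier off to the major arcs with denominators at most $N$. By Weyl's inequality this changes $T_P$ by $O(N^{-c})$ in $\ell^2$ operator norm. What remains is a sum of modulated Calder\'on--Zygmund operators, so the triangle inequality gives it a $(1,1)$ sparse bound of size $O(N^C)$. Interpolating the two bounds (Proposition \ref{prop:interp}) finishes the proof. We quote two results, Theorems \ref{thm:weyl} and \ref{thm:cz}, and neither concerns Radon transforms.

The closest precedent for the interpolation step is due to Lacey, Mena and Reguera \cite[\S3]{LMR19}. They interpolate forms over a fixed family of cubes, and remark that they cannot do so for general sparse bounds. We have not found Proposition \ref{prop:interp} in the literature. Its proof combines the universal sparse family of Lacey and Mena \cite{LM17} with the change of measure method of Stein and Weiss \cite{SW58}. Weights built from $f$ and $g$ are also used by Laukkarinen and Lorist \cite[\S1]{LL26}, to pass from weighted bounds to sparse bounds. The use of major arcs in this subject goes back to Bourgain \cite{B89}; arcs whose size is independent of the scale after rescaling appear for example in \cite{KMT22}. Trading $\ell^2$ decay against growing Calder\'on--Zygmund constants is familiar from rough singular integrals, see \cite{HRT17}.

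\noindent\emph{Structure of this paper.} The quoted results and the basic multiplier estimates are in \S\ref{sec:prelim}. In \S\ref{sec:approx} we deduce Theorem \ref{main} from three propositions, which are proved in \S\ref{sec:interp}, \S\ref{sec:major} and \S\ref{sec:minor}. The resulting value of $\gamma$ is recorded in \S\ref{sec:quant}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implicit constants may depend on $P$, $\sigma$ and the exponents. We write $e(t)=e^{2\pi it}$ and $\|t\|=\operatorname{dist}(t,\Z)$. The pairing $\langle\cdot,\cdot\rangle$ is taken to be bilinear, which is harmless since conjugating $g$ changes no sparse form. For a $\Z^n$-periodic function $m$, the operator $m(\nabla)$ multiplies $\widehat f(\xi)=\sum_xf(x)e(-x\cdot\xi)$ by $m(\xi)$. Set $D=\max_iD_i$, $\Gamma=\sum_iD_i$ and
\[ t\circ x=(t^{D_1}x_1,\dots,t^{D_n}x_n),\qquad \rho(x)=\max_i|x_i|^{1/D_i},\qquad |\xi|_j=\max_i2^{jD_i}\|\xi_i\|. \]
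Then $\rho(x-y)$ is a metric, and a ball of radius $t\ge1$ in $\Z^n$ has $\approx t^\Gamma$ points.

\subsection{Dyadic decomposition}
Put $K(0)=0$. Choose a smooth, radially nonincreasing $\phi$ with $\phi=1$ for $|y|\le\frac12$ and $\phi=0$ for $|y|\ge1$, and let $\phi_j=\phi(2^{-j}\cdot)$. Comparing sums with integrals in \eqref{eqn:K} shows that the lattice sums of $K$ over balls centered at $0$ are $O(1)$. Since $\phi_j$ is an average of indicators of such balls, the number $b_j$ defined by $\sum_{y\in\Z^d}(K(y)-b_j)\phi_j(y)=0$ is $O(2^{-jd})$. Let
\[ K_j=(K-b_j)\phi_j-(K-b_{j-1})\phi_{j-1}\qquad(j\ge1). \]
On $\Z^d$ we have $K=\sum_{j\ge1}K_j$. Each $K_j$ is supported in $\{|y|\le2^j\}$, and for $h\in\Z^d$,
\begin{equation}\label{eqn:Kj}
\sum_yK_j(y)=0,\qquad|K_j|\lesssim2^{-jd},\qquad\sum_y|K_j(y+h)-K_j(y)|\lesssim2^{-j}|h|.
\end{equation}
Define
\[ m_j(\xi)=\sum_{y\in\Z^d}K_j(y)e(P(y)\cdot\xi). \]
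The nonconstant polynomial $P_1$ takes any given value at $O(2^{j(d-1)})$ points of the support of $K_j$. So the kernel of $m_j(\nabla)$ is $O(2^{-j})$, and $T_Pf=\sum_jm_j(\nabla)f$ pointwise for finitely supported $f$.

Since $|P_i|\lesssim2^{jD_i}$ on the support of $K_j$,
\begin{equation}\label{eqn:lip}
|m_j(\xi)|\lesssim1,\qquad|m_j(\xi)-m_j(\xi')|\lesssim|\xi-\xi'|_j.
\end{equation}
Shifting $y$ by the elements of a finite set $H\subset\Z^d$ and using \eqref{eqn:Kj} gives
\begin{equation}\label{eqn:shift}
m_j(\xi)=\sum_yK_j(y)\,\frac1{|H|}\sum_{h\in H}e(P(y+h)\cdot\xi)+O\big(2^{-j}\max_{h\in H}|h|\big).
\end{equation}
If $\xi=a/q$ with $a\in\Z^n$ and $H=\{1,\dots,q\}^d$, the inner sum does not depend on $y$. As $K_j$ has sum zero,
\begin{equation}\label{eqn:rational}
|m_j(a/q)|\lesssim q2^{-j}.
\end{equation}

\subsection{An exponential sum estimate}
Our arithmetic input is the following form of Weyl's inequality.

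\begin{thm}[{\cite[Proposition 4.3]{GT12}}]\label{thm:weyl}
There is $C=C(D)$ with the following property. Let $0<\delta<\frac12$, let $X$ be a positive integer, and let $p(t)=\sum_{l=0}^D\beta_lt^l$ be a real polynomial with $|\sum_{t=1}^Xe(p(t))|\ge\delta X$. Then some positive integer $q\le\delta^{-C}$ satisfies $\|q\beta_l\|\le\delta^{-C}X^{-l}$ for $1\le l\le D$.
\end{thm}

In \cite{GT12} this is phrased in terms of equidistribution and the basis $\binom tl$. To get the form above, test against $e(\cdot)$ and multiply $q$ by $D!$.

For an integer $N\ge1$ let $\mathcal R_N$ be the set of points $a/q\in\R^n/\Z^n$ with $a\in\Z^n$ and $1\le q\le N$. It has at most $N^{n+1}$ elements, and any two of them are at distance at least $N^{-2}$ in some coordinate. The \emph{major arcs} are
\[ \mathfrak M_j(N)=\{\xi\,:\,|\xi-\zeta|_j\le N\text{ for some }\zeta\in\mathcal R_N\}. \]

\begin{lem}\label{lem:weyl}
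There is $\varepsilon=\varepsilon(d,n,D)\in(0,1]$ such that $|m_j(\xi)|\lesssim N^{-\varepsilon}$ whenever $\xi\notin\mathfrak M_j(N)$.
\end{lem}

\begin{proof}
We restrict the sum to lines, as in \cite[\S3]{GT14}. Suppose that $|m_j(\xi)|\ge\delta$ with $0<\delta<\frac12$. Call $\beta\in\R$ \emph{major of order $l$} if $\|q\beta\|\lesssim\delta^{-C}2^{-jl}$ for some positive integer $q\lesssim\delta^{-C}$. Here $C\ge1$ depends only on $d,n,D$ and may increase boundedly many times. Fixed rational linear combinations of such numbers are again major of order $l$. It suffices to show that every $\xi_i$ is major of order $D_i$. Indeed, on taking a common denominator we then get $\xi\in\mathfrak M_j(N)$ for all $N\ge C'\delta^{-C}$, which is the lemma with $\varepsilon=1/C$.

Let $X=\lfloor c\delta2^j\rfloor$ with $c>0$ a small constant. If $X=0$, every number is major of every order $l\le D$, so assume $X\ge1$. Fix $v\in\mathcal V=\{1,\dots,D+1\}^d$. By \eqref{eqn:shift} with $H=\{v,2v,\dots,Xv\}$, there is $y\in\Z^d$ with $|y|\le2^j$ and
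\[ \Big|\sum_{t=1}^Xe(P(y+tv)\cdot\xi)\Big|\gtrsim\delta X. \]
By Theorem \ref{thm:weyl}, for $1\le l\le D$ the coefficient of $t^l$ in this phase is major of order $l$. That coefficient is
\[ \sum_{i:\,D_i=l}P_i^\circ(v)\xi_i+\sum_{i:\,D_i>l}w_i\xi_i,\qquad\text{with }w_i\in\Z,\ |w_i|\lesssim2^{j(D_i-l)}. \]
We argue by downward induction on $l$. If the claim holds for all $i$ with $D_i>l$, the second sum is major of order $l$. Hence so is the first, for every $v\in\mathcal V$. The $P_i^\circ$ remain linearly independent on $\mathcal V$, so each $\xi_i$ with $D_i=l$ is a fixed rational combination of these first sums.
\end{proof}

\subsection{Sparse forms}
We use the standard shifted grids. For $\omega\in\{\frac13,\frac23\}^n$ let $\mathcal D^\omega$ consist of the $P$-cubes
\[ \Z^n\cap\prod_{i=1}^n2^{jD_i}\big([0,1)+l_i+(-1)^{jD_i}\omega_i\big),\qquad j\ge0,\ l\in\Z^n. \]
Such a cube has $2^{j\Gamma}$ points, and two cubes of the same grid are nested or disjoint. Every $\rho$-ball lies in a cube of $\mathcal D=\bigcup_\omega\mathcal D^\omega$ of comparable cardinality.

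For a bounded linear operator $S$ on $\ell^2(\Z^n)$, let $\|S\|_*$ be the least constant such that
\[ |\langle Su,v\rangle|\le\|S\|_*\sum_{x\in\Z^n}\mathcal M(u,v)(x),\qquad
\mathcal M(u,v)(x)=\sup_{x\in Q\in\mathcal D}\langle u\rangle_{Q,1}\langle v\rangle_{Q,1}, \]
for all finitely supported $u,v$. This version of the $(1,1)$ sparse norm satisfies the triangle inequality. It is unchanged when $S$ is conjugated by a modulation $u\mapsto e(\zeta\cdot x)u$.

Our analytic input is sparse domination of Calder\'on--Zygmund operators on spaces of homogeneous type (\cite[Theorem 6.1]{Lo21}; see also \cite{AV14}). For $(\Z^n,\rho)$ with counting measure it gives the following.

\begin{thm}\label{thm:cz}
Suppose that $Su=\mathcal K*u$ satisfies $\|S\|_{\ell^2\to\ell^2}\le A$ and
\begin{equation}\label{eqn:cz}
|\mathcal K(x)|\le A\rho(x)^{-\Gamma},\qquad|\mathcal K(x+h)-\mathcal K(x)|\le A\rho(h)\rho(x)^{-\Gamma-1}
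\end{equation}
for $x\ne0$ and $2\rho(h)\le\rho(x)$. Then for each finitely supported $u$ there is a $c$-sparse family $\mathcal F$, with $c=c(P)>0$, such that $|Su|\lesssim A\sum_{Q\in\mathcal F}\langle u\rangle_{Q,1}\mathbf 1_Q$. Each member of $\mathcal F$ lies in a $\rho$-ball of comparable cardinality.
\end{thm}

For $Q\in\mathcal F$ we have $|Q|\langle u\rangle_{Q,1}\langle v\rangle_{Q,1}\lesssim\sum_{x\in E_Q}\mathcal M(u,v)(x)$. Thus these hypotheses imply $\|S\|_*\lesssim A$.

\section{Multiplier approximations}\label{sec:approx}

We first record that the $m_j$ can be summed absolutely, with room to spare.

\begin{lem}\label{lem:sum}
For all $\xi$ we have $\sum_{j\ge1}|m_j(\xi)|^{1/2}\lesssim1$.
\end{lem}

The proof is given in \S\ref{sec:minor}. In particular $\sum_j|m_j|\lesssim1$, and $T_P=m(\nabla)$ with $m=\sum_jm_j$.

Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]^n}\le\chi\le\mathbf 1_{[-2,2]^n}$. For $2^j>4N^3$ let $\chi_{j,N}$ be the periodic function that equals $\chi(N^{-1}(2^j\circ\xi))$ on $[-\frac12,\frac12)^n$. On its support $\|\xi_i\|<\frac12N^{-2}$ for all $i$, so its translates by the points of $\mathcal R_N$ have disjoint supports. Write $m=L_N+E_N$, where
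\begin{equation}\label{eqn:LN}
L_N(\xi)=\sum_{2^j\le4N^3}m_j(\xi)+\sum_{\zeta\in\mathcal R_N}\ \sum_{2^j>4N^3}m_j(\xi)\chi_{j,N}(\xi-\zeta).
\end{equation}
Theorem \ref{main} rests on three propositions.

\begin{prop}\label{prop:interp}
Let $\theta,\sigma\in(0,1)$ and $\frac1r=\frac{1+\theta}2$. Given finitely supported $f,g$, there is a $\sigma$-sparse family $\mathcal S$ of $P$-cubes such that every bounded linear operator $S$ on $\ell^2(\Z^n)$ with $\|S\|_*<\infty$ satisfies
\[ |\langle Sf,g\rangle|\lesssim\|S\|_{\ell^2\to\ell^2}^{1-\theta}\,\|S\|_*^\theta\,\Lambda^{\mathcal S}_{r,r}(f,g). \]
\end{prop}

\begin{prop}\label{prop:major}
For all $N\ge1$ we have $\|L_N(\nabla)\|_*\lesssim N^{3\Gamma+3}$.
\end{prop}

\begin{prop}\label{prop:minor}
For all $N\ge1$ and all $\xi$ we have $|E_N(\xi)|\lesssim N^{-\varepsilon/2}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_0=L_1(\nabla)$ and $S_k=(L_{2^k}-L_{2^{k-1}})(\nabla)$ for $k\ge1$. By Propositions \ref{prop:major} and \ref{prop:minor}, $T_P=\sum_{k\ge0}S_k$ in $\ell^2$ operator norm, with
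\[ \|S_k\|_{\ell^2\to\ell^2}\lesssim2^{-\varepsilon k/2},\qquad\|S_k\|_*\lesssim2^{(3\Gamma+3)k}. \]
Take $\theta>0$ so small that
\begin{equation}\label{eqn:theta}
(3\Gamma+3)\theta<(1-\theta)\varepsilon/2,
\end{equation}
and let $r_0=2/(1+\theta)<2$. The family $\mathcal S$ in Proposition \ref{prop:interp} is the same for all $k$, so
\[ |\langle T_Pf,g\rangle|\lesssim\sum_{k\ge0}2^{((3\Gamma+3)\theta-(1-\theta)\varepsilon/2)k}\,\Lambda^{\mathcal S}_{r_0,r_0}(f,g)\lesssim\Lambda^{\mathcal S}_{r_0,r_0}(f,g). \]
By H\"older's inequality the last form is at most $\Lambda^{\mathcal S}_{r,s}(f,g)$ for all $r,s\ge r_0$.
\end{proof}

\section{Interpolation of sparse bounds}\label{sec:interp}

Here we prove Proposition \ref{prop:interp}. Assume that $f,g\ne0$, and put $\mu_Q=\langle f\rangle_{Q,r}\langle g\rangle_{Q,r}$. At each scale only finitely many cubes of $\mathcal D$ meet the support of $f$, and their number is bounded independently of the scale. Also $\mu_Q\le|Q|^{-2/r}\|f\|_r\|g\|_r$ and $r<2$. Hence $\sum_{Q\in\mathcal D}|Q|\mu_Q<\infty$. We start with the usual stopping construction, compare \cite[Lemma 4.7]{LM17}.

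\emph{Claim.} Each grid $\mathcal D^\omega$ contains a $\sigma$-sparse family $\mathcal S^\omega$ of cubes with $\mu_Q>0$ such that every $R\in\mathcal D^\omega$ with $\mu_R>0$ lies in some $Q\in\mathcal S^\omega$ with $\mu_R\lesssim\mu_Q$.

\begin{proof}[Proof of claim]
Let $\lambda>4^\Gamma$ be large. For $k\in\Z$ let $\mathcal S_k$ consist of the maximal $Q\in\mathcal D^\omega$ with $\mu_Q>\lambda^k$, and let $\mathcal S^\omega=\bigcup_k\mathcal S_k$. If $\lambda^k<\mu_R\le\lambda^{k+1}$, then $R$ lies in some $Q\in\mathcal S_k$, and $\mu_R\le\lambda\mu_Q$.

For $Q\in\mathcal S_k$, comparison with the parent cube gives $\mu_Q\le4^\Gamma\lambda^k$. By the Cauchy--Schwarz inequality, the cubes $R\in\mathcal S_{k+1}$ inside $Q$ satisfy
\[ \lambda^{(k+1)r/2}\sum_R|R|\le\sum_R\Big(\sum_{x\in R}|f(x)|^r\Big)^{1/2}\Big(\sum_{x\in R}|g(x)|^r\Big)^{1/2}\le|Q|\mu_Q^{r/2}\le|Q|(4^\Gamma\lambda^k)^{r/2}. \]
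So for large $\lambda$ the pairwise disjoint sets $E_Q=Q\setminus\bigcup_RR$ have $|E_Q|\ge\sigma|Q|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interp}]
Let $\sum_Q$ denote the sum over all $\omega$ and all $Q\in\mathcal S^\omega$. Define
\[ \Lambda=\sum_Q|Q|\mu_Q,\qquad U=\sum_Q\frac{\mu_Q}{\langle f\rangle_{Q,r}^r}\mathbf 1_Q,\qquad V=\sum_Q\frac{\mu_Q}{\langle g\rangle_{Q,r}^r}\mathbf 1_Q. \]
The weights are chosen so that
\begin{equation}\label{eqn:UV}
\sum_x|f(x)|^rU(x)=\sum_x|g(x)|^rV(x)=\Lambda<\infty.
\end{equation}
In particular $U$ and $V$ are finite on the supports of $f$ and $g$ respectively. They are positive by the claim, since every point lies in a cube $R$ with $\mu_R>0$. For $z\in\C$ let
\[ f_z=\frac f{|f|}\,|f|^{r(1+z)/2}\,U^{(1-z/\theta)/2},\qquad g_z=\frac g{|g|}\,|g|^{r(1+z)/2}\,V^{(1-z/\theta)/2} \]
on those supports, and zero elsewhere. The function $\Phi(z)=\langle Sf_z,g_z\rangle$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, and $\Phi(\theta)=\langle Sf,g\rangle$.

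If $\operatorname{Re}z=0$, then \eqref{eqn:UV} says that $\|f_z\|_2^2=\|g_z\|_2^2=\Lambda$. Thus $|\Phi(z)|\le\|S\|_{\ell^2\to\ell^2}\Lambda$.

If $\operatorname{Re}z=1$, then $|f_z|=|f|^rU^{-\kappa}$ and $|g_z|=|g|^rV^{-\kappa}$, where $\kappa=\frac{1-\theta}{2\theta}=\frac{r-1}{2-r}$. Take $R\in\mathcal D$ with $\mu_R>0$, and let $Q\supset R$ be as in the claim. Keeping only the term of $Q$ in $U$ and in $V$, we get $\inf_RU\cdot\inf_RV\ge\mu_Q^{2-r}$. Therefore
\[ \langle f_z\rangle_{R,1}\langle g_z\rangle_{R,1}\le\mu_R^r\,\mu_Q^{-(2-r)\kappa}=\mu_R^r\,\mu_Q^{1-r}\lesssim\mu_Q. \]
The left side vanishes when $\mu_R=0$. Hence $\mathcal M(f_z,g_z)\lesssim\sum_Q\mu_Q\mathbf 1_Q$, and so $|\Phi(z)|\lesssim\|S\|_*\Lambda$.

The three lines theorem gives $|\langle Sf,g\rangle|\lesssim\|S\|_{\ell^2\to\ell^2}^{1-\theta}\|S\|_*^\theta\Lambda$. Finally, let $\mathcal S$ be whichever of the $2^n$ families $\mathcal S^\omega$ contributes most to $\Lambda$.
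\end{proof}

\section{Major arc estimate}\label{sec:major}

We prove Proposition \ref{prop:major} by applying Theorem \ref{thm:cz} to the parts of \eqref{eqn:LN} one at a time. Each part is a bounded multiplier by Lemma \ref{lem:sum}, uniformly in $N$, so only \eqref{eqn:cz} has to be checked.

The first sum in \eqref{eqn:LN} has a kernel that is $O(1)$ and is supported where $\rho(x)\lesssim N^3$. Since $\rho(h)\ge1$ for nonzero $h\in\Z^n$, it satisfies \eqref{eqn:cz} with $A\lesssim N^{3\Gamma+3}$.

Now fix $\zeta\in\mathcal R_N$. After conjugation by a modulation, its term in \eqref{eqn:LN} becomes the multiplier $\sum_{2^j>4N^3}m_j(\zeta+\xi)\chi_{j,N}(\xi)$. The kernel of this is the restriction to $\Z^n$ of
\[ \mathcal K(x)=\sum_{2^j>4N^3}2^{-j\Gamma}\Psi_j(2^{-j}\circ x),\qquad
\Psi_j(u)=\int_{\R^n}m_j(\zeta+2^{-j}\circ\eta)\,\chi(\eta/N)\,e(u\cdot\eta)\,d\eta. \]
Since $|2^{-j}\circ P(y)|\lesssim1$ on the support of $K_j$, each derivative of $\eta\mapsto m_j(\zeta+2^{-j}\circ\eta)$ is bounded uniformly in $j$ and $\zeta$. Integration by parts gives
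\[ |\Psi_j(u)|+|\nabla\Psi_j(u)|\lesssim N^{n+1}(1+\rho(u))^{-\Gamma-D-1}. \]
Summing in $j$, we find for $x\ne0$ that
\[ |\mathcal K(x)|\lesssim N^{n+1}\rho(x)^{-\Gamma},\qquad|\partial_i\mathcal K(x)|\lesssim N^{n+1}\rho(x)^{-\Gamma-D_i}. \]
As $|h_i|\le\rho(h)^{D_i}$, the mean value theorem yields \eqref{eqn:cz} with $A\lesssim N^{n+1}$. There are at most $N^{n+1}$ choices of $\zeta$, and $n\le\Gamma$. Hence
\[ \|L_N(\nabla)\|_*\lesssim N^{3\Gamma+3}+N^{2n+2}\lesssim N^{3\Gamma+3}. \]
This proves Proposition \ref{prop:major}.

\section{Minor arc estimate}\label{sec:minor}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Fix $\xi$ and a large constant $C_0$. We show that for each $N\ge1$ only $O(\log2N)$ indices $j$ satisfy $|m_j(\xi)|>C_0N^{-\varepsilon}$. Taking $N=2^k$ then gives $\sum_j|m_j(\xi)|^{1/2}\lesssim\sum_{k\ge1}k2^{-\varepsilon k/2}\lesssim1$.

We may discard the indices with $2^j\le4N^3$. For each remaining $j$, Lemma \ref{lem:weyl} provides $\zeta\in\mathcal R_N$ with $|\xi-\zeta|_j\le N$. This puts $\zeta$ within $\frac14N^{-2}$ of $\xi$ in every coordinate, so $\zeta$ is the same for all these $j$. By \eqref{eqn:lip} and \eqref{eqn:rational},
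\[ C_0N^{-1}<|m_j(\xi)|\lesssim N2^{-j}+|\xi-\zeta|_j\le N^{-1}+|\xi-\zeta|_j. \]
For large $C_0$ it follows that $N^{-1}\le|\xi-\zeta|_j\le N$. But $|\xi-\zeta|_j$ at least doubles when $j$ increases by one, so this holds for only $O(\log2N)$ indices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
For $2^j>4N^3$ the function $1-\sum_{\zeta\in\mathcal R_N}\chi_{j,N}(\cdot-\zeta)$ takes values in $[0,1]$ and vanishes on $\mathfrak M_j(N)$. By Lemmas \ref{lem:weyl} and \ref{lem:sum},
\[ |E_N(\xi)|\le\sum_{j:\,\xi\notin\mathfrak M_j(N)}|m_j(\xi)|\lesssim N^{-\varepsilon/2}\sum_j|m_j(\xi)|^{1/2}\lesssim N^{-\varepsilon/2}.\qedhere \]
\end{proof}

\section{Quantitative sparse region}\label{sec:quant}

Solving \eqref{eqn:theta} for $\theta$ shows that Theorem \ref{main} holds with
\[ \gamma=\frac{\varepsilon}{12(\Gamma+1)+2\varepsilon}, \]
where $\varepsilon$ is the exponent in Lemma \ref{lem:weyl}. So the region depends only on $d$, $n$ and the degrees. In \cite[\S7]{AHR21} a square of the same shape, also governed by an unspecified Weyl exponent, is intersected with the $L^p$-improving region of the real-variable operator. No such intersection is needed here. We make no claim about the sharp range of $(r,s)$.

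\end{document}
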